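\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\e{{\rm e}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\hx{\hat x}
\def\Veff{V_{\rm eff}}
\def\End{\mbox{$\mathbb{M}_+$}}
\def\Str{\mbox{$\mathbb{S}_{\rm trans}$}}

\begin{document}

\title{Instability of scalar-tensor wormholes\\ with an arbitrary scalar field potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static, spherically symmetric, asymptotically flat wormholes of scalar-tensor
gravity with a non-phantom scalar field are shown to be unstable for any
potential and any charges, in the following sense. The region between a flat
infinity and the sphere where the effective gravitational constant changes sign
has a regular growing mode, and no data beyond that sphere can suppress it: the
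perturbation either grows or ceases to be smooth. For neutral wormholes of
Einstein-frame mass $M$ the increment exceeds $1/(3\sqrt3\,M)$, and this
constant is best possible. In analytic theories the mode is completed to an
exact solution of the nonlinear equations.
\end{abstract}

\section{Introduction}

The throat of a static traversable wormhole requires a violation of the null
energy condition \cite{HV}. A scalar field can provide one without having
negative kinetic energy if it is coupled to the curvature. Consider the
scalar-tensor theories (STT) with the action
\begin{equation}\label{act}
 S=\int d^4x\sqrt{|g|}\,\bigl\{f(\phi){\cal R}[g]
   +h(\phi)g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}-2U(\phi)-F_{\mu\nu}F^{\mu\nu}\bigr\},
 \qquad l(\phi):=fh+\tfrac32 f_\phi^2>0 .
\end{equation}
The signature is $(+---)$, and the inequality says that the scalar is not a
phantom. This class contains the nonminimal coupling $f=1-\xi\phi^2$, $h=1$,
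and $F({\cal R})$ gravity with $F_{\cal RR}\ne0$.

Wormholes with $U=0$ were found in \cite{Br73,BV}. Each contains a
\emph{transition sphere} \Str, on which $f=0$. This sphere is regular in the
Jordan frame and singular in the Einstein frame, a situation known as conformal
continuation \cite{Br02}. Wormholes with $f>0$ everywhere do not exist for any
$U$ \cite{BS}.

Bronnikov and Grinyok \cite{BG01} argued that the neutral wormholes with
$f=1-\xi\phi^2$, $U=0$ are linearly unstable. They suggested that instability
is common to STT solutions with conformal continuations, and left the dynamical
solution to be found. The unbounded increment obtained there was corrected in
\cite{BG04}, where regularity of the metric perturbations was imposed and a
finite increment was established for general $f$ with $U=0$. (The opposite
conclusion had been reached in \cite{MT}.) Small charges were treated in
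\cite{BG05}. More recently, charged Brans--Dicke wormholes were reported to be
stable because they have no growing mode defined on the whole space-time
\cite{Br25}. Solutions without continuation were surveyed in \cite{Br23}. All
these works are linear and rest on explicit solutions with $U=0$. The
perturbation equation with a potential is known \cite{BFZ}, but we know of no
general conclusion drawn from it for these wormholes.

We show here that the potential cannot remove the instability, and that no
explicit solution is needed to see this. Every asymptotically flat wormhole of
the theory (\ref{act}) has an end with a regular growing mode. In the neutral
case the increment obeys
\begin{equation}\label{main}
 \Omega>\frac1{3\sqrt3\,M}
\end{equation}
for all $f,h,U$, and the constant is sharp (Theorem~\ref{T1}). Only one end of
the space-time is used, so the result also holds when there is a black hole or
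a singularity beyond \Str. For analytic $f,h,U$ we construct an exact solution
which leaves the static one along this mode, and we prove that data beyond
\Str\ cannot alter it (Theorem~\ref{T2}). For the wormholes of \cite{BG01} this
solution covers both ends.

\section{Wormhole solutions with an arbitrary potential}

\subsection{The static configurations}

We assume that $f,h,U$ are smooth, and $l>0$, on an open interval containing
the closure of the range of $\phi$. The background is smooth, static and
spherically symmetric, with $g_{tt}>0$ and spherical radius $r>0$ in the region
considered. Its electric and magnetic charges enter through $q^2=q_e^2+q_m^2$.

Where $f$ has a constant sign $\eps$, the mapping \cite{Wag}
$\bar g_{\mu\nu}=|f|g_{\mu\nu}$, $d\psi/d\phi=\pm\sqrt l/f$ leads to the
Einstein frame, with the Lagrangian
\[
 {\cal R}[\bar g]+\bar g^{\mu\nu}\psi_{,\mu}\psi_{,\nu}-2V(\psi)
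 -\eps F_{\mu\nu}F^{\mu\nu},\qquad V=\eps U/f^2 .
\]
Write $ds_{\rm E}^2=A\,dt^2-d\rho^2/A-R^2d\Omega^2$, where $R^2=|f|r^2$. Two of
the Einstein equations do not involve $V$:
\begin{equation}\label{two}
 2R_{\rho\rho}=-R\psi_\rho^2,\qquad J_\rho=2\Bigl(1-\frac{2\eps q^2}{R^2}\Bigr),
 \qquad\text{where}\quad B:=\frac A{R^2},\quad J:=-R^4B_\rho .
\end{equation}
The function $B=g_{tt}/r^2$ and the tortoise coordinate $x$, $dx=d\rho/A$, are
the same in both frames. A prime will denote $\d/\d x$. Since $J=-R^2B'/B$, the
function $J$ vanishes on every transition sphere.

By a \emph{flat infinity} we mean that $R\to\infty$, $\phi\to\phi_\infty$ with
$f(\phi_\infty)\neq0$, and
\[
 A=1-\frac{2M}R+o(1/R),\qquad R_\rho\to1,\qquad
 Z:=R\frac{d\psi}{dR}\to0,\qquad \int^\infty Z^2dR<\infty .
\]
At the limiting value $\psi_\infty$ we require $V=V_\psi=0$ and
$\mu^2:=V_{\psi\psi}\ge0$; with $\mu^2<0$ the flat vacuum itself would be
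unstable. A \emph{wormhole} is a solution with two flat infinities.

The zeros of $f$ along the solution are simple. Indeed, suppose that $f=0$ and
$\phi'=0$ at some point. Then $f_\phi\ne0$ because $l>0$, and the Jordan-frame
gravitational equations at this point make
$(\nabla_\mu\nabla^\nu-\delta_\mu^\nu\Box)\phi$ a multiple of
${\rm diag}(U+q^2/r^4,\,U+q^2/r^4,\,U-q^2/r^4,\,U-q^2/r^4)$, with a nonzero
factor. The first tensor has zero radial component and equal temporal and
angular components. Hence $q=0$, and $U=0$ at this point. The scalar equation,
combined with the trace of the gravitational ones, reads
\[
 l\,\Box\phi+\tfrac12l_\phi\,\phi_{,\mu}\phi^{,\mu}=2Uf_\phi-fU_\phi .
\]
It then forces $\phi={\rm const}$, contrary to $f(\phi_\infty)\neq0$.

By (\ref{two}), $R(\rho)$ is concave and cannot tend to infinity in both
directions. So a wormhole contains a transition sphere, as in \cite{BS}, and
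$f$ changes sign there. If $\eps=-1$ or $q=0$, then $J$ is strictly monotonic
and cannot vanish twice, so such a region cannot lie between two transition
spheres. Call the region between a flat infinity and the nearest transition
sphere an \emph{end}. We have obtained the following.

\begin{lemma}\label{L1}
Every wormhole has an end on which $f<0$. A neutral wormhole has exactly one
transition sphere.
\end{lemma}

\subsection{The squared radius as a coordinate}

Fix an end \End\ of any solution, not necessarily a wormhole, and let $\eps$ be
the sign of $f$ on it. Put $x=\rho=0$ on \Str. The function $y=\eps fr^2$ is
smooth in the Jordan frame and has a simple zero on \Str. On \End\ it equals
$R^2$ and increases, by concavity. It is therefore a coordinate on \End\ and
slightly beyond, and it remains one for nearby time-dependent solutions.

Choose the sign of $\psi$ so that $\psi\to+\infty$ on \Str, and let
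$\beta=\sqrt{2/3}$. Near the zero of $f$, the quantity $\sqrt l/f$ differs from
$\pm f_\phi/(\beta f)$ by a smooth function. Hence $\chi=\e^{-\beta\psi}$ is
$\eps f$ times a smooth positive function of $\phi$, and it can replace $\phi$
on both sides of \Str. Taking $t$ orthogonal to $y$, we write
\begin{equation}\label{met}
 ds_{\rm J}^2=r^2\Bigl[Ps\,dt^2-\frac s{4P}\,dy^2-d\Omega^2\Bigr],\qquad
 \chi=y\,\e^{-\beta\vt},\qquad r^2=\frac{\chi}{\eps f}\,\e^{\beta\vt}.
\end{equation}
The Jordan-frame fields are regular at $y=0$ precisely when $\vt$, $P>0$ and
$s>0$ are smooth there. The area of \Str\ is a constant times
$\e^{\beta\vt(t,0)}$.

The Einstein-frame metric is $A\,dt^2-\sigma^2dR^2/A-R^2d\Omega^2$ with $A=yPs$
and $\sigma=y^{3/2}s$. We have $Z=-\sqrt6+2y\vt_y$. Define
\[
 W(\chi)=\frac{\eps U\chi^2}{f^2},\qquad
 H(y,\vt)=y-\eps q^2-y^2V=y-\eps q^2-\e^{2\beta\vt}\,W(y\e^{-\beta\vt}).
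\]
Both functions are smooth across \Str. The usual equations in curvature
coordinates become
\begin{align}
 (\ln s)_y&=-\sqrt6\,\vt_y+y\vt_y^2+\frac{y\vt_t^2}{4P^2},\label{E1}\\
 2P_y&=sH,\label{E2}\\
 y\,(\vt_t/P)_t&=2(PZ)_y+sH_\vt,\label{E3}\\
 [\ln(P/s)]_t&=-Z\vt_t.\label{E4}
\end{align}
The angular Einstein equation follows from the Bianchi identity, and the
Maxwell equations are solved by constant charges. Differentiation shows that
(\ref{E1})--(\ref{E3}) imply
\begin{equation}\label{bianchi}
 \d_y\bigl\{P[\ln(P/s)]_t+PZ\vt_t\bigr\}=0 .
\end{equation}
We normalize $t$ by $\sigma\to1$ at infinity. This leaves no gauge freedom
except translations of $t$.

For the static background, $B=Ps$, $\sigma=d\rho/dR$, and
\begin{equation}\label{stat}
 y'=2P,\qquad P'=BH,\qquad (PZ)'=-BH_\vt=By^2V_\psi,\qquad
 \frac{\sigma'}\sigma=\frac{PZ^2}{2y}.
\end{equation}
Thus $\sigma$ increases from $0$ on \Str\ to $1$ at infinity. We shall use the
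positive measure $dm=R\,d\sigma=\frac12AZ^2dx$. Its distribution function is
$m=R\sigma-\rho$, and its total mass is the finite length
\begin{equation}\label{a}
 a=\int_0^\infty(1-\sigma)\,dR=\lim_{R\to\infty}(R-\rho).
\end{equation}
In particular $R\le\rho+a$ and $1-\sigma=o(1/R)$.

Integrating (\ref{two}) from $J(0)=0$ gives $J/2=R-a_*+o(1)$ with
$a_*=a+2\eps q^2\int_0^\infty d\rho/R^2$. Then
$B=\int_\rho^\infty JR^{-4}d\rho=R^{-2}-\frac23a_*R^{-3}+o(R^{-3})$, so that
\begin{equation}\label{mass}
 a=3M-2\eps q^2\int_0^\infty\frac{d\rho}{R^2}.
\end{equation}

\section{Stability analysis}

\subsection{The perturbation equations}

Consider spherically symmetric perturbations with fixed charges,
\[
 \vt\to\vt+u,\qquad s\to s\,\e^v,\qquad P\to P(1+p).
\]
We keep the background coordinate $x$, and $\vt,P,B,Z,H$ now denote background
quantities. Retaining the nonlinear terms for later use, we obtain from
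(\ref{E1})--(\ref{E3})
\begin{align*}
 &v'=Zu'+N_1,\qquad (Pp)'=P'v-(PZ)'u+N_2,\\
 &yu_{tt}-(yu')'-(PZp)'+(PZ)'v-BH_{\vt\vt}u=N_3,
\end{align*}
where
\begin{align*}
 N_1&=\frac y{2P}\Bigl[u'^2+\frac{u_t^2}{(1+p)^2}\Bigr],\\
 N_2&=B\bigl[\e^vH(y,\vt+u)-H-Hv-H_\vt u\bigr],\\
 N_3&=y\Bigl(\frac{pu_t}{1+p}\Bigr)_t+(ypu')'
   +B\bigl[\e^vH_\vt(y,\vt+u)-H_\vt-H_\vt v-H_{\vt\vt}u\bigr].
\end{align*}
The substitution $p=v-Zu+z$ converts this system to
\begin{equation}\label{sys}
 v'=Zu'+N_1,\qquad (Pz)'=N_2-PN_1,\qquad y(u_{tt}+Tu)=N_3+ZN_2+Z'Pz,
\end{equation}
with
\begin{equation}\label{T}
 Tu=-\frac1y(yu')'+\Veff u,\qquad y\Veff=(PZ^2)'+By^2V_{\psi\psi}.
\end{equation}

In the linear approximation $Pz$ is independent of $x$ and, by (\ref{E4}), of
$t$. This constant is proportional to the change of mass, and we put it equal
to zero. There remains the known master equation \cite{BFZ},
\begin{equation}\label{lin}
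 u_{tt}+Tu=0,\qquad v=-\int_x^\infty Zu'\,dx,\qquad p=v-Zu .
\end{equation}
If $u$ is smooth at $x=0$, so are $v$ and $p$, and hence all Jordan-frame
perturbations.

The function $y\Veff$ is smooth at $x=0$, while by (\ref{stat})
\[
 \Veff=A\bigl[V_{\psi\psi}+2ZV_\psi+Z^2(V-1/y+\eps q^2/y^2)\bigr]\to\mu^2
 \qquad(x\to\infty).
\]
We define $T$ in $L^2(y\,dx)$ by the form
$Q[u]=\int_0^\infty y(u'^2+\Veff u^2)\,dx$, starting from smooth functions on
$[0,\infty)$ that vanish at large $x$. The identity
$\int u^2dx=-2\int xuu'dx$, applied with a cutoff, gives for each $\delta>0$
\begin{equation}\label{hardy}
 \int_0^1u^2dx\le\delta\int_0^2xu'^2dx+C_\delta\int_0^2xu^2dx .
\end{equation}
So the $1/x$ singularity of $\Veff$ is a relatively form-compact perturbation.
The operator $T$ is therefore bounded below, and its essential spectrum lies in
$[0,\infty)$.

If $Q$ takes a negative value, the bottom of the spectrum is a simple eigenvalue
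$-\Omega^2<0$, with a positive eigenfunction $\Phi$. Near $x=0$ the eigenvalue
equation has a regular and a logarithmic solution, and the latter has infinite
$Q$. Hence
\begin{equation}\label{volt}
 \Phi'=\frac1y\int_0^x(y\Veff+\Omega^2y)\,\Phi\,dx .
\end{equation}
This shows that $\Phi(0)>0$ and that $\Phi$ continues smoothly across $x=0$.
At infinity the coefficients of the equation have limits, so
$\Phi'/\Phi\to-\sqrt{\Omega^2+\mu^2}$.

\subsection{The growing mode and its increment}

The function $Z$ generates dilations of the scalar field profile. This suggests
using it as a trial function, as in the scaling arguments of Derrick and of
Heusler and Straumann \cite{Der}. The essential fact is that the potential
drops out of $TZ$.

Let $K=yP'/P$. From $J=-yB'/B$, $B=P\sigma y^{-3/2}$ and (\ref{stat}) we have
$J+K=3P-PZ^2/2$. Differentiating $(PZ)'=By^2V_\psi$ and using $\psi'=PZ/y$, we
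find
\[
 By^2V_{\psi\psi}Z=\frac yP(PZ)''+\Bigl(\frac JP-4\Bigr)(PZ)'
 =(yZ'+KZ)'-\Bigl(3+\frac{Z^2}2\Bigr)(PZ)' .
\]
Insert this in (\ref{T}) and eliminate $K$. Since
$2Z(PZ^2)'=(PZ^3)'+Z^2(PZ)'$, the result is
\begin{equation}\label{key}
 y\,TZ=-(JZ)' .
\end{equation}

Let $\zeta$ be smooth and vanish at large $x$. We integrate by parts, and no
boundary terms arise because $y(0)=J(0)=0$:
\[
 Q[Z\zeta]=\int\bigl[yZ^2\zeta'^2-\zeta^2Z(JZ)'\bigr]dx
 =\int Z^2\bigl[y\zeta'^2+J\zeta\zeta'-\tfrac12J'\zeta^2\bigr]dx .
\]
The choice $\zeta=\sqrt B\,\eta$ completes the square. With (\ref{two}) we get,
for $u=Z\sqrt B\,\eta$,
\begin{equation}\label{Q}
 Q[u]=2\int(\eta'^2-E\eta^2)\,dm,\qquad \int yu^2dx=2\int\eta^2dm,\qquad
 E=\frac{J^2}{4R^4}+B\Bigl(1-\frac{2\eps q^2}{R^2}\Bigr).
\end{equation}

Suppose now that $q=0$ or $\eps=-1$. Then $J\ge2\rho$, and therefore
\[
 E\ge E_0:=\frac{\rho^2}{R^4}+\int_\rho^\infty\frac{2\rho\,d\rho}{R^4}>0,
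\]
with $E=E_0$ if $q=0$. Take $\eta=\eta_1(x/L)$, where $\eta_1$ is a cutoff
equal to $1$ near the origin, and let $L\to\infty$. Since $dm$ has finite mass
$a$, the term with $\eta'$ tends to zero. Thus $Q$ takes negative values, and
$\Omega^2\ge a^{-1}\int E_0\,dm$.

This integral can be evaluated. We have $dE_0/d\rho=-4\rho^2R_\rho/R^5$ and
$m=R/R_\rho-\rho$. Two integrations by parts give
\[
 \int E_0\,dm=4\int_0^\infty\frac{\rho^2}{R^4}\,d\rho
 -4\int_0^\infty\frac{\rho^3R_\rho}{R^5}\,d\rho
 =\int_0^\infty\frac{\rho^2}{R^4}\,d\rho .
\]
The boundary terms $mE_0$ and $\rho^3/R^4$ vanish at infinity, and also on
\Str, where $\rho=O(R^4)$. Finally, $R\le\rho+a$, with strict inequality near
\Str. Hence
\begin{equation}\label{low}
 \Omega^2\ge\frac1a\int_0^\infty\frac{\rho^2d\rho}{R^4}
 >\frac1a\int_0^\infty\frac{\rho^2d\rho}{(\rho+a)^4}=\frac1{3a^2}.
\end{equation}
For $q=0$ we have $a=3M$ by (\ref{mass}), and (\ref{low}) becomes (\ref{main}).

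If $q=0$ and $Z$ has no zeros, every trial function has the form used in
(\ref{Q}). Since $E_0$ decreases from the value $B(0)$, we then also have
\begin{equation}\label{up}
 \Omega^2\le B(0)=g_{tt}/r^2\quad\text{on \Str}.
\end{equation}

To see that (\ref{main}) is sharp, take $f=\phi=\chi$, $h=0$, $q=0$, and
reconstruct $U$ from the solution. For an integer $n$, choose a smooth function
$Z(R)<0$ such that
\[
 Z=-\sqrt6\quad(R\le1),\qquad Z=-\frac1{nR}\quad(R\ge1+1/n),\qquad
 \int_1^{1+1/n}\frac{Z^2}R\,dR\ge n .
\]
This determines $\psi$ up to a constant, and then
$\sigma=\exp(-\int_R^\infty Z^2dR/2R)$, $\rho=\int_0^R\sigma\,dR$,
$B=\int_\rho^\infty2\rho R^{-4}d\rho$ and $P=BR^3/\sigma$. Define $V$ by
(\ref{E2}). It is a smooth function of $\psi$ because $\psi(R)$ is monotonic,
and the scalar equation follows from the Bianchi identity because $Z\ne0$.

For $R\le1$, both $\vt$ and $s$ are constant and $V=3/(2y)$, so $U$ is linear in
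$\phi$. At large $R$, the potential is analytic in $1/R=n(\psi-\psi_\infty)$,
with $V\to0$ and $V_\psi=O(R^{-4})$. Extending $U$ as an odd function and
reflecting $y\to-y$, we obtain a wormhole that satisfies all our assumptions.

Now let $n\to\infty$. We have $\sigma\le\e^{-n/2}R^3$ for $R\le1$, and
$1-\sigma\le1/(2nR)^2$ for $R\ge1+1/n$. By dominated convergence, $a\to1$ and
$B(0)\to\int_1^\infty2(R-1)R^{-4}dR=1/3$. The bounds (\ref{low}) and (\ref{up})
then give $\Omega M\to1/(3\sqrt3)$. We have proved the following.

\begin{theorem}\label{T1}
Let \End\ be an end on which $q=0$ or $f<0$; every wormhole has such an end.
The linearized equations on \End\ have a solution $u=\Phi(x)\e^{\Omega t}$ which
is smooth in the Jordan frame up to and across \Str, decays exponentially at
the infinity of \End, and changes the area of \Str. The largest increment
$\Omega$ is finite and exceeds $1/(\sqrt3\,a)$, with $a$ given by
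(\ref{mass}). If $q=0$, then $\Omega>1/(3\sqrt3M)$, and this constant cannot be
increased. If moreover $\phi'\neq0$ on \End, then (\ref{up}) holds.
\end{theorem}

As a check, let $U=q=0$. Then $R^4=\rho(\rho+4M)^3$, and the first inequality in
(\ref{low}) together with (\ref{up}) gives $1/24\le\Omega^2M^2\le1/16$.
Ref.~\cite{BG04} found the variational lower bound $0.039$ and the numerical
value $0.048$.

\subsection{The other side of the transition sphere}

The continuation of $\Phi$ to $x<0$ is fixed by (\ref{volt}). If the other side
is also an end, this continuation decays there exactly when $-\Omega^2$ is an
eigenvalue for that end too. This happens when $q=0$ and $W$ is odd, in
particular when $q=U=0$, because Eqs.~(\ref{E1})--(\ref{E4}) and the background
are then invariant under $y\to-y$. We call such wormholes \emph{symmetric}.
Their Jordan-frame metric need not be even in $y$, owing to the factor $r^2$.

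In general the two spectra need not match, and there may be no growing mode
that decays at both infinities, as in \cite{Br25}. This does not make the
wormhole stable against arbitrary initial perturbations. Let $u$ be any smooth
solution of (\ref{lin}) whose initial data vanish at large positive $x$, and put
$I(t)=\int_0^\infty yu\Phi\,dx$. The boundary term $y(u'\Phi-u\Phi')$ vanishes
at $x=0$, so
\[
 I_{tt}=\Omega^2I,
\]
whatever happens at $x<0$. Take, for instance, $u_t=0$ and a bump $u\ge0$
supported in $x>0$ as initial data. Between the bump and \Str\ we have
$v=p={\rm const}$, which is only a rescaling of time, so these data extend to
the whole wormhole. For them $I(t)=I(0)\cosh\Omega t$ with $I(0)>0$.

\begin{corollary}
Every wormhole has smooth linear perturbations, initially of compact support up
to a rescaling of time, which either grow at least as fast as $\cosh\Omega t$
in $L^2(y\,dx)$ on \End\ or cease to be smooth.
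\end{corollary}

\section{An exact dynamical solution}

In this section $f,h,U$ are real-analytic, and \End\ is as in
Theorem~\ref{T1}. Following Lyapunov's first method \cite{Lyap}, we seek a
solution as a power series in $\e^{\Omega t}$. We normalize $\max\Phi=1$ and put
$\hx=x/(1+x)$.

\subsection{The series and its convergence}

\begin{lemma}\label{L2}
Let $k\ge2$, let $\hx F$ be continuous on $[0,\infty)$, and let
$|F|\le\Phi/\hx$. The equation $(T+k^2\Omega^2)u=F$ has a unique solution
$u\in C^1[0,\infty)$ with $u/\Phi$ bounded. It satisfies
\[
 (k+k^2\hx)|u|+(1+k\hx)|u'|+\hx|u''|\le C\Phi,
\]
with $C$ independent of $k$.
\end{lemma}

\noindent\emph{Proof.} For $b=u/\Phi$ the equation reads
\[
 -b''-\gamma b'+\kappa^2b=F/\Phi,\qquad \kappa^2=(k^2-1)\Omega^2,\qquad
 \gamma=(\ln y\Phi^2)' .
\]
Here $|\gamma-1/x|\le C_0$ and $|F/\Phi|\le1+1/x$. The function
$b_1=1/[\kappa(1+\kappa x)]$ satisfies $|b_1'|\le1$ and
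\[
 -b_1''-\frac{b_1'}x+\kappa^2b_1
 =\frac{1+2(\kappa x)^2+(\kappa x)^3}{x(1+\kappa x)^3}\ge\frac1{3x}.
\]
So $b_+=3b_1+(1+3C_0)/\kappa^2$ is a supersolution. The solution on $[0,L]$ that
is regular at $0$ and vanishes at $L$ obeys $|b|\le b_+$. To see this, multiply
the differential inequality for $b_+\pm b$ by $y\Phi^2$ and by the negative
part of $b_+\pm b$, and integrate. Letting $L\to\infty$, we obtain a solution
with $|b|\le C/(k+k^2\hx)$. It is unique because $-k^2\Omega^2$ lies below the
spectrum of $T$.

The equation now gives $|(y\Phi^2b')'|\le Cy\Phi^2/\hx$. For $x\le1/k$,
integration from $0$ yields $|b'|\le C$. For $x\ge1/k$, the mean value theorem
provides a point of $[x,x+1/k]$ where $|b'|\le C/(k\hx)$. The weight $y\Phi^2$
varies by a bounded factor on this interval, so integration from that point
gives the same bound at $x$. The bound on $b''$ follows from the equation.
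Since $\Phi'/\Phi$ and $\Phi''/\Phi$ are bounded, the lemma is proved.
\hfill$\Box$

\medskip
For series $F=\sum_{k\ge1}F_k(x)\e^{k\Omega t}$ with continuous coefficients,
define
\[
 \|F\|_\alpha=\sum_k\sup_x\frac{|F_k|}{\Phi^\alpha}.
\]
Then $\|FG\|_{\alpha+\alpha'}\le\|F\|_\alpha\|G\|_{\alpha'}$. Because $\Phi$
decays exponentially, two further operations are bounded at the cost of an
arbitrarily small decrease of $\alpha>0$: the integration $\int_x^\infty$, and
multiplication by a continuous function of polynomial growth.

The background coefficients $y/\hx$, $\hx/y$, $P^{\pm1}$, $P'$, $B$, $Z$, $Z'$
have at most polynomial growth. Also, $W$ is holomorphic near the compact range
of $\chi$. Hence the $j$th Taylor coefficient of $H(y,\vt+u)$ in $u$ is bounded
by $C^j$ times a fixed polynomial in $x$.

We take as unknowns the series $u,\nu,z$, with the norm
\[
 \|u_t\|_1+\|u'\|_1+\|\hx u_{tt}\|_1+\|\hx u_t'\|_1+\|\hx u''\|_1
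 +\|\nu_t\|_1+\|\nu'\|_1+\|z_t\|_1+\|z'\|_1,
\]
and we set $v=Zu+\int_x^\infty Z'u\,dx+\nu$ and $p=v-Zu+z$. For a real constant
$c$, consider the map
\begin{align*}
 \nu^*&=-\int_x^\infty N_1\,dx,\qquad
 z^*=-\frac1P\int_x^\infty(N_2-PN_1)\,dx,\\
 u^*&=c\,\Phi\,\e^{\Omega t}
   +(\d_t^2+T)^{-1}\,\frac{N_3+ZN_2+Z'Pz^*}y .
\end{align*}
Its fixed points solve (\ref{sys}). The $N_i$ contain only terms with $k\ge2$,
so the inverse operator is defined termwise by Lemma~\ref{L2}.

On a ball of small radius $\delta$, the series $u,v,p$ and their first
derivatives are $O(\delta)$ in $\|\cdot\|_{0.9}$. The same is true of
$\hx u_{tt}$, $\hx u_t'$ and $\hx u''$. In $N_1,N_2,N_3,\d_tN_1,\d_tN_2$, every
second derivative is one of $u$ and is accompanied by a factor $y$. Each of
these five expressions is therefore a sum of products of at least two of the
listed quantities, multiplied by convergent power series in $u,v,p$ with
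polynomially bounded coefficients. So each is $O(\delta^2)$ in
$\|\cdot\|_{1.7}$, with Lipschitz constant $O(\delta)$.

By Lemma~\ref{L2}, the same bounds hold for
$(u^*-c\Phi\e^{\Omega t},\nu^*,z^*)$ in the norm of the unknowns. For small
$|c|$ the map is thus a contraction of a ball of radius $O(|c|)$. Its fixed
point has the form
\begin{equation}\label{ser}
 u=c\,\Phi(x)\,\e^{\Omega t}+\sum_{k\ge2}u_k(x)\,\e^{k\Omega t},\qquad t<0,
\end{equation}
where the sum is $O(c^2\e^{2\Omega t}\Phi)$.

For $t<0$ the series can be differentiated any number of times in $t$, and the
equations then give smoothness in $x>0$. The expression in braces in
(\ref{bianchi}) is independent of $y$ and decays at infinity, so (\ref{E4})
holds too. All perturbations decay exponentially in $x$, and the mass is
unchanged.

\subsection{Continuation across the transition sphere}

Near $y=0$ we integrate in the radial direction, as in the Fuchsian Cauchy
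problem \cite{BGo}. In this subsection and the next, $\vt,s,P$ denote the full
solution. By (\ref{E2}), Eq.~(\ref{E3}) with bounded $\vt_y$ is equivalent to
\begin{equation}\label{side}
 \vt_y=\frac1{4Py}\int_0^y\bigl[y\,(\vt_t/P)_t+s(\sqrt6H-H_\vt)\bigr]dy .
\end{equation}
We supplement it by $\vt=\vt(t,0)+\int_0^y\vt_y\,dy$ and by the integrals of
(\ref{E1}) and (\ref{E2}) from $0$. The values at $y=0$ are taken from the
solution just constructed. We regard this as a fixed-point problem for the
perturbations $(u_y,v,p)$.

Suppose that the background is holomorphic on a neighbourhood of the disc
$|y|\le d$. For series with coefficients holomorphic in the disc, use the
submultiplicative norm
\[
 \|F\|=\sum_k\sup_{|y|<d}\e^{-k\Lambda|y|}\,|F_k(y)| .
\]
Integration along rays shows that the four operators
\[
 \int_0^y,\qquad \d_t\int_0^y,\qquad \frac1y\int_0^yy\,\d_t,\qquad \frac1y\int_0^y
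\]
have norms at most $1/\Lambda$, $\Omega/\Lambda$, $\Omega/\Lambda$ and $1$,
respectively. Consequently, on a small ball, the new $v$ and $p$ have Lipschitz
constant $O(1/\Lambda)$ in all the unknowns. The new $u_y$ has Lipschitz
constant $O(1/\Lambda)$ in $u_y$ and $O(1)$ in $v,p$. Choose first $C_1$ and
then $\Lambda$ large. The map is then a contraction in the norm
$\|u_y\|+C_1(\|v\|+\|p\|)$, and it preserves the ball if $|c|$ is small.

The same estimates hold for continuous coefficients on $[0,d)$. By uniqueness,
the holomorphic solution agrees there with (\ref{ser}). The supposition about
the background is justified in the same way: the static equations are a
contraction for small $d$, with $O(d)$ in place of $O(1/\Lambda)$.

Thus the solution is analytic for $|y|<d$, $\Omega t+\Lambda|y|<0$. By
analyticity it satisfies the Jordan-frame equations on both sides of \Str. For
a symmetric wormhole, uniqueness shows that $\vt,s,P$ are even in $y$.
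Reflection then extends the solution to the whole wormhole.

\subsection{Independence of the data beyond the transition sphere}

Let two solutions of (\ref{E1})--(\ref{E4}) be smooth on $y\ge0$ and have the
same initial values of $\vt$, $P/s$ and $\Pi=\vt_t/P$ there. We show that they
coincide on $y\ge0$. Reparametrize $t$ in each so that
$\Sigma=s\,\e^{\sqrt6\vt}$ equals $1$ at $y=0$. By (\ref{E4}), $P(t,0)$ is then
a constant, the same for both. The equations take the form
\[
 \vt_t=P\Pi,\qquad y\Pi_t=4(yP\vt_y)_y+\Sigma G_1,\qquad
 (\ln\Sigma)_y=y\bigl(\vt_y^2+\tfrac14\Pi^2\bigr),\qquad P_y=\Sigma G_2,
\]
with smooth functions $G_i(y,\vt)$.

Let $\Delta$ denote the difference of the two solutions, and put
$w=\Delta\vt$. Let $P$ refer to the first solution, and let $Y(t)>0$ be one of
its ingoing light rays, $Y_t=-2P$, on a compact time interval. Define
\[
 {\cal E}=\int_0^YyP\bigl[(\Delta\Pi)^2+4w_y^2+w^2\bigr]dy .
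\]
As in (\ref{hardy}),
$\int_0^Yw^2dy\le\delta{\cal E}+C_\delta\int_0^Yyw^2dy$, and also
$w(t,Y)^2\le C{\cal E}$. The last two equations, integrated from $y=0$, give
\[
 |\Delta\Sigma|\le Cy\sqrt{\cal E},\qquad
 |\Delta P|\le C\sqrt{y{\cal E}},\qquad
 |\Delta P_y|\le C\bigl(|w|+\sqrt{\cal E}\bigr).
\]

In $d{\cal E}/dt$ the principal terms produce the boundary contribution
$-2yP^2(\Delta\Pi-2w_y)^2\le0$. By the above bounds, all other terms are
$O({\cal E})$, with one exception. Writing
$\Delta(\Sigma G_1)=gw+O(\Delta\Sigma)$ with smooth $g$, this term is
\[
 2\int_0^YP\,\Delta\Pi\,gw\,dy=\frac d{dt}\int_0^Ygw^2dy+O({\cal E}),
\]
where we have used $P\Delta\Pi=w_t+O(\Delta P)$. For large $C_2$, the quantity
\[
 \tilde{\cal E}={\cal E}-\int_0^Ygw^2dy+C_2\int_0^Yyw^2dy
\]
is comparable to $\cal E$ and obeys $d\tilde{\cal E}/dt\le C\tilde{\cal E}$. It
vanishes initially, hence always. Since the light ray is arbitrary, the two
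solutions coincide.

It remains to extend the data of (\ref{ser}) at $t=-\tau$, for large $\tau$, to
the whole wormhole. Suppose that there is only one transition sphere, so that
$y$ is a global coordinate. Cut off the continued $u$ and $\Pi$ within
$-d/2<y<0$. Then integrate the constraints (\ref{E1}), (\ref{E2}), which are
regular equations for $s$ and $P$, towards $y=-\infty$. Beyond the cutoff, $s$
changes by a constant factor, and $P$ by the same factor and an additive
constant. The resulting data are smooth and asymptotically flat, and they
differ from the static ones by $O(\e^{-\Omega\tau})$. We have proved the
following.

\begin{theorem}\label{T2}
Let $f,h,U$ be real-analytic, and let \End\ be as in Theorem~\ref{T1}.

(a) For every small $c$ of either sign, (\ref{ser}) defines an exact solution on
\End\ with the mass and charges of the static one. It continues analytically
across \Str\ and tends to the static solution as $t\to-\infty$. The relative
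change of the area of \Str\ is
$\beta c\,\Phi(0)\e^{\Omega t}+O(c^2\e^{2\Omega t})$.

(b) For symmetric wormholes, in particular for all wormholes with $U=q=0$, this
solution extends to the whole two-ended space.

(c) Let the wormhole have a single transition sphere, as is always the case if
$q=0$. There is $\delta_0>0$ such that, for all large $\tau$, there are smooth
initial data within $O(\e^{-\Omega\tau})$ of the static ones with the following
property. Within a time $\tau$, any solution with these data either ceases to
be smooth in the coordinates (\ref{met}) or changes the area of \Str\ by a
fraction of at least $\delta_0$.
\end{theorem}

\section{Concluding remarks}

The expectation expressed in \cite{BG01} is confirmed for all static,
spherically symmetric wormholes with flat infinities, and for every neutral
solution that has an end in the above sense. In the neutral case the $e$-folding
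time is less than $3\sqrt3\,M$, the inverse orbital frequency of light around a
Schwarzschild black hole of the same mass. A choice of potential can bring it
arbitrarily close to this value but cannot reach it.

For $f=\phi$, $h=U=q=0$, the end \End\ is the reduction of the static
Kaluza--Klein bubble, whose growing mode is the negative mode of Gross, Perry
and Yaffe \cite{GPY}. The identity (\ref{key}) shows that this instability
survives the addition of any potential admitted here.

The limits of the results should be stated. For an asymmetric wormhole we do not
claim a growing mode that decays at both infinities; what is proved is the
alternative between growth and loss of smoothness. Charged ends with $f>0$ are
not covered by Theorem~\ref{T1}, although by Lemma~\ref{L1} this leaves out no
wormhole. The exact solution is followed only up to a fixed small amplitude, so
its final state remains open. So does the stability of nonspherical backgrounds
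and of those with other asymptotics.

\end{document}
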